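\documentclass[10pt, leqno]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On a conjecture of Bell, Burris and Yeats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be a holonomic sequence of integers and let $p$ be a prime. Bell, Burris and Yeats conjectured that the set
\[
\{ n : f(n) \equiv 0 \bmod p \}
\]
is $p$-automatic. We disprove this by constructing a single sequence for which it fails at every prime. The congruence behind the construction also gives a Skolem--Mahler--Lech theorem for almost all linear differential equations, which is a partial answer to a question of Rubel.
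\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dotsc\}$. A sequence $f:\N\to\C$ is \emph{holonomic} if there are polynomials $P_0,\dotsc,P_s$, not all zero, such that
\begin{equation}\label{rec}
P_0(n)f(n)+P_1(n)f(n-1)+\dotsb+P_s(n)f(n-s)=0
\end{equation}
for all large $n$. Equivalently, $\sum f(n)z^n$ satisfies a linear differential equation with polynomial coefficients. Sums and products of holonomic sequences are holonomic \cite{stanley}. For an integer sequence $f$ and a prime $p$, put
\[
Z_p(f):=\{n\in\N : f(n)\equiv 0 \bmod p\}.
\]
A subset of $\N$ is \emph{$p$-automatic} if a finite automaton recognizes the base $p$ expansions of its elements \cite{as}. For instance, the Catalan numbers
\begin{center}
$1$, $1$, $2$, $5$, $14$, $42$, $132$, $429$, $1430$, $\dotsc$
\end{center}
are odd exactly for $n=2^k-1$, so here $Z_2(f)$ is $2$-automatic. Results of this type for large families of holonomic sequences are due to Furstenberg \cite{fu}, Christol \cite{ch1}, Deligne \cite{de}, Denef and Lipshitz \cite{dl}, Rowland and Yassawi \cite{ry}, and Vargas-Montoya \cite{vm}.

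Following work of Derksen \cite{derksen} and of Adamczewski and Bell \cite{ab} on zero sets in characteristic $p$, Bell, Burris and Yeats conjectured (see Section 4 of \cite{bby}) that $Z_p(f)$ is $p$-automatic for every holonomic integer sequence $f$ and every prime $p$. This is clear if $P_0=1$ and the $P_i$ have integer coefficients, since $f$ is then eventually periodic modulo $p$. The main evidence is the following consequence of \cite{fu} and \cite{ch1}.

\begin{thm}\label{diag}
Let $P,Q\in\Z[x_1,\dotsc,x_m]$ with $Q(0)\neq0$, and suppose that the coefficient $f(n)$ of $(x_1\dotsm x_m)^n$ in $P/Q$ is an integer for all $n$. If $p\nmid Q(0)$, then $Z_p(f)$ is $p$-automatic.
\end{thm}

Christol \cite{ch2} has conjectured that every holonomic integer sequence of at most exponential growth is such a diagonal. One might therefore expect the conjecture of Bell, Burris and Yeats to hold at least for large $p$. Our main result shows that it need not hold for any $p$, even when the growth is only slightly faster than exponential.

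\begin{thm}\label{main}
Let $\varepsilon>0$. There is a holonomic sequence $f:\N\to\Z$, with $|f(n)|\leq n!^{\varepsilon}$ for all large $n$, such that for every prime $p$ the set $Z_p(f)$ is not $p$-automatic.
\end{thm}

Mend\`es France and van der Poorten \cite{mp} showed that $\binom{\alpha}{n} \bmod p$ is not $p$-automatic when $\alpha\in\Z_p$ is irrational. For a quadratic irrational $\alpha$, however, these binomial coefficients have denominators at half of all primes, and multiplying by $n!$ makes every reduction eventually zero. We construct a holonomic multiplier which clears the denominators at those primes and does not die out modulo the others.

The same congruence that controls this multiplier has a consequence in characteristic zero. Let $\partial=d/dz$ and
\begin{equation}\label{op}
L=a_r(z)\partial^r+\dotsb+a_1(z)\partial+a_0(z),\qquad r\geq1,
\end{equation}
where the $a_j$ are complex polynomials and $a_r\neq0$. We say that $L$ has the \emph{Skolem--Mahler--Lech (SML) property at $z_0$} if, for every solution of $Ly=0$ holomorphic at $z_0$, the set $\{n: y^{(n)}(z_0)=0\}$ is the union of a finite set and finitely many arithmetic progressions. Rubel asked whether this always holds (Problem 16 in \cite{rubel}). B\'ezivin \cite{bez} and Methfessel \cite{meth} proved it with a set of density zero in place of the finite set. Laohakosol \cite{lao} and B\'ezivin and Laohakosol \cite{bl} answered the question under further conditions on the equation (for these two papers we rely on the account in \cite{bby}). Bell, Burris and Yeats \cite{bby} and Wibmer \cite{wibmer} treated recurrences which can be run in both directions modulo a suitable prime, and Kadets and Mangoubi \cite{km} recently treated the generating function of the Legendre polynomials. We prove the following.

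\begin{thm}\label{sml}
Suppose that $a_0\neq0$ and $\deg a_j<\deg a_0+j$ for $1\leq j\leq r$. Then $L$ has the SML property at every $z_0\in\C$ with $a_r(z_0)\neq0$, apart from at most $\deg a_0$ exceptions.
\end{thm}

The hypothesis holds whenever no $a_j$ has larger degree than $a_0$. We do not settle Rubel's question in general.

In Section 2, we prove a general congruence for the derivatives of a solution of a differential equation (see Proposition \ref{con}), apply it to permutations with restricted cycle lengths, and deduce Theorem \ref{main}. In Section 3, we obtain periods modulo prime powers and prove Theorem \ref{sml}. Section 4 contains applications to transcendence modulo $p$, to Rubel's question for almost all equations, and to Airy and Bessel functions.

\section{Proof of Theorem \ref{main}}

We first establish the congruence and then carry out the construction. Fix a prime $p$ and let $v_p$ be the $p$-adic valuation. Call an operator \eqref{op} \emph{admissible} if
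\[
a_j(z)=\sum_{i\geq0}a_{ij}z^i\in\Z_p[[z]]\quad(0\leq j\leq r)\qquad\text{and}\qquad a_r(0)\in\Z_p^{\times}.
\]
For such an operator and a polynomial $P(X)$, define
\[
L^{*}P:=\sum_{i,j}a_{ij}X^jP^{(i)}(X).
\]
This is a finite sum. Thus $L^{*}$ acts on $\Z_p[X]$ and on $\F_p[X]$.

\begin{lem}\label{adj}
Let $L$ be admissible.\\
$(i)$ The space $W_L:=\F_p[X]/L^{*}\F_p[X]$ has basis $1,X,\dotsc,X^{r-1}$.\\
$(ii)$ Let $y=\sum u_nz^n/n!\in\Q_p[[z]]$ satisfy $Ly=0$, with $u_0,\dotsc,u_{r-1}\in\Z_p$. Let $\lambda$ be the linear form on $\Z_p[X]$ given by $\lambda(X^n)=u_n$. Then $\lambda$ vanishes on $L^{*}\Z_p[X]$ and takes values in $\Z_p$.
\end{lem}

\begin{proof}
The polynomial $L^{*}X^n$ has degree $n+r$ and leading coefficient $a_r(0)$. So, over $\Z_p$ or $\F_p$, every polynomial can be written uniquely as $L^{*}Q+R$ with $\deg R<r$. This gives $(i)$.

For any power series $y$, put $\langle P,y\rangle=(P(\partial)y)(0)$. Checking on monomials, we find that $\langle P,y'\rangle=\langle XP,y\rangle$ and $\langle P,zy\rangle=\langle P',y\rangle$. Hence
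\begin{equation}\label{pair}
\langle P,Ly\rangle=\langle L^{*}P,y\rangle.
\end{equation}
In $(ii)$ we have $\lambda(P)=\langle P,y\rangle$. So $\lambda(L^{*}Q)=0$ and $\lambda(L^{*}Q+R)=\lambda(R)\in\Z_p$.
\end{proof}

\begin{rem}\label{chi}
The derivative of $X^p$ is zero in $\F_p[X]$. Therefore multiplication by $X^p$ commutes with $L^{*}$ and induces an endomorphism of $W_L$. We denote its characteristic polynomial, which is monic of degree $r$, by $\chi_L(T)\in\F_p[T]$. By the Cayley--Hamilton theorem,
\begin{equation}\label{ch}
\chi_L(X^p)\,\F_p[X]\subseteq L^{*}\F_p[X].
\end{equation}
Up to conventions of sign and duality, this endomorphism is the value at $z=0$ of the $p$-curvature of $L$ (see \cite{katz}). No facts about $p$-curvature are needed in our proofs.
\end{rem}

Relation \eqref{ch} is a recurrence with constant coefficients for $u_n$ modulo $p$. It lifts to all powers of $p$.

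\begin{pro}\label{con}
Let $L$ and $\lambda$ be as in Lemma \ref{adj}. Let $g\in\Z_p[X]$ be a monic lift of $\chi_L(X^p)$ and let $J$ be the ideal $(p,g)$ of $\Z_p[X]$. Then, for all $m\geq0$ and $P\in J^m$,
\[
\lambda(P)\equiv0\bmod p^{\lceil m/2\rceil}.
\]
\end{pro}

\begin{proof}
The case $m=0$ is part of Lemma \ref{adj}. By \eqref{ch}, for each $P\in\Z_p[X]$ there are $Q,R\in\Z_p[X]$ with
\begin{equation}\label{div}
gP=L^{*}Q+pR.
\end{equation}
This gives the case $m=1$. By induction, it is now enough to show that
\begin{equation}\label{step}
J^m\subseteq L^{*}\Z_p[X]+pJ^{m-2}\qquad(m\geq2).
\end{equation}

Since $g'\in p\Z_p[X]$, every power of $J$ is stable under differentiation. Put $G=g^{m-1}$. Then $G'=(m-1)g^{m-2}g'$ lies in $pJ^{m-2}$, and hence so does $G^{(l)}$ for every $l\geq1$. By the Leibniz rule,
\[
L^{*}(GQ)-G\,L^{*}Q=\sum_{i,j}a_{ij}X^j\sum_{l=1}^{i}\binom{i}{l}G^{(l)}Q^{(i-l)}\in pJ^{m-2}.
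\]
Multiplying \eqref{div} by $G$, we obtain
\[
g^mP=G\,L^{*}Q+pGR\in L^{*}(GQ)+pJ^{m-2}.
\]
As $J^m=g^m\Z_p[X]+pJ^{m-1}$, this proves \eqref{step}.
\end{proof}

For a set $A\subseteq\{2,3,4,\dotsc\}$, let $w_A(n)$ be the number of permutations of $n$ letters all of whose cycle lengths lie in $A$. Thus $w_A(0)=1$, and by the exponential formula
\[
\sum_{n\geq0}w_A(n)\frac{z^n}{n!}=\exp\Bigl(\sum_{k\in A}\frac{z^k}{k}\Bigr).
\]
This series is annihilated by
\[
L_A:=\partial-\sum_{k\in A}z^{k-1}.
\]
If $A$ is eventually periodic, then the last sum is a rational function, and so $w_A$ is holonomic. Divisibility properties of such numbers go back to Chowla, Herstein and Moore \cite{chm}; see also \cite{krm} and \cite{kallat}. We need only the following dichotomy.

\begin{cor}\label{perm}
Let $A\subseteq\{2,3,4,\dotsc\}$ and let $p$ be a prime.\\
$(i)$ If $p\in A$, then $w_A(n)\equiv\pm1\bmod p$ whenever $p\mid n$.\\
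$(ii)$ If $p\notin A$, then $v_p(w_A(n)^4)\geq v_p(n!)$ for all $n$.
\end{cor}

\begin{proof}
The operator $L_A$ is admissible of order one, and $\lambda(1)=1$. So $\lambda$ induces an isomorphism $W_{L_A}\to\F_p$, and $\chi_{L_A}(T)=T-w_A(p)$. In the symmetric group on $p$ letters, every conjugacy class has size divisible by $p$, except for the identity and the class of the $(p-1)!$ cycles of length $p$. The identity is not counted by $w_A(p)$, because $1\notin A$.

If $p\in A$, Wilson's theorem gives $w_A(p)\equiv-1\bmod p$. Then $X^n(X^p+1)\in J$, and Proposition \ref{con} yields
\[
w_A(n+p)\equiv-w_A(n)\bmod p.
\]
This implies $(i)$.

If $p\notin A$, then $w_A(p)\equiv0\bmod p$ and $J=(p,X^p)$. With $m=\lfloor n/p\rfloor$ we have $X^n\in J^m$, so $v_p(w_A(n))\geq m/2$. Since $v_p(n!)=m+v_p(m!)\leq2m$, we get $(ii)$.
\end{proof}

Now let $D\in\{13,17,221\}$, and put
\[
\alpha=\frac{1+\sqrt D}{2},\qquad\beta=\frac{1-\sqrt D}{2},\qquad A_D=\Bigl\{k\geq2:\Bigl(\frac kD\Bigr)=1\Bigr\},
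\]
where $\bigl(\frac kD\bigr)$ is the Jacobi symbol. As $D\equiv1\bmod4$, the numbers $\alpha$ and $\beta$ are algebraic integers. By quadratic reciprocity, a prime $p$ (possibly $p=2$) splits in $\Q(\sqrt D)$ if and only if $p\in A_D$. Define
\[
t_D(n):=\binom{\alpha}{n}+\binom{\beta}{n}\in\Q,\qquad f_D(n):=t_D(n)\,w_{A_D}(n)^4.
\]

\begin{pro}\label{fd}
The sequence $f_D$ is holonomic and takes integer values. If $p$ is a prime in $A_D$, then $Z_p(f_D)$ is not $p$-automatic.
\end{pro}

\begin{proof}
The sequences $\binom\alpha n$, $\binom\beta n$ and $w_{A_D}(n)$ are holonomic, and hence so is $f_D$. We check integrality one prime at a time. The number $n!\,t_D(n)$ is the trace of an algebraic integer, so it lies in $\Z$. By Corollary \ref{perm}$(ii)$, $f_D(n)$ is therefore integral at every prime $p\notin A_D$. If $p\in A_D$, we may regard $\alpha$ and $\beta$ as elements of $\Z_p$. The polynomial $\binom xn$ maps $\Z_p$ to itself, so $t_D(n)\in\Z_p$. Thus $f_D(n)\in\Z$.

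Let $p\in A_D$, and write
\[
\alpha=\sum_{i\geq0}\alpha_ip^i,\qquad\beta=\sum_{i\geq0}\beta_ip^i,\qquad0\leq\alpha_i,\beta_i<p.
\]
Since $\alpha-\beta\notin\Z$, there is an index $j\geq1$ with $\alpha_j\neq\beta_j$. After interchanging $\alpha$ and $\beta$ if necessary, we have $\alpha_j>\beta_j$. For $i>j$ and $1\leq c<p$, consider
\[
n_{c,i}:=c\,p^i+\alpha_j\,p^j.
\]
Lucas' theorem extends by continuity to upper arguments in $\Z_p$. It gives
\[
t_D(n_{c,i})\equiv\binom{\alpha_i}{c}\binom{\alpha_j}{\alpha_j}+\binom{\beta_i}{c}\binom{\beta_j}{\alpha_j}=\binom{\alpha_i}{c}\bmod p.
\]
As $p\mid n_{c,i}$, Corollary \ref{perm}$(i)$ shows that $f_D(n_{c,i})\equiv\binom{\alpha_i}{c}\bmod p$. This is nonzero if and only if $c\leq\alpha_i$. Hence
\begin{equation}\label{digit}
\alpha_i=\#\{c:1\leq c<p,\ n_{c,i}\notin Z_p(f_D)\}\qquad(i>j).
\end{equation}

Suppose that $Z_p(f_D)$ is $p$-automatic. The base $p$ expansion of $n_{c,i}$ consists of the digit $c$, then $i-j-1$ zeros, then a word independent of $i$. The state of a finite automaton after reading a run of zeros from a given state is an eventually periodic function of the length of the run. So, for each $c$, membership of $n_{c,i}$ in $Z_p(f_D)$ is eventually periodic in $i$. By \eqref{digit}, the digits of $\alpha$ are eventually periodic. Then $\alpha$ is rational, a contradiction.
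\end{proof}

It remains to combine the three sequences.

\begin{proof}[Proof of Theorem \ref{main}]
Every prime lies in $A_{13}\cup A_{17}\cup A_{221}$. Indeed, $13\equiv8^2\bmod17$ and $17\equiv2^2\bmod13$, while for any other prime $p$ the identity
\[
\Bigl(\frac p{13}\Bigr)\Bigl(\frac p{17}\Bigr)\Bigl(\frac p{221}\Bigr)=1
\]
shows that the three symbols cannot all be $-1$.

Choose an integer $q\geq\max(3,5/\varepsilon)$ and define $f$ by
\[
\sum_{n\geq0}f(n)z^n=\sum_{n\geq0}\bigl(f_{13}(n)+f_{17}(n)z+f_{221}(n)z^2\bigr)z^{qn}.
\]
The substitution $z\mapsto z^q$ preserves the class of series satisfying a linear differential equation with polynomial coefficients. So $f$ is a holonomic integer sequence by Proposition \ref{fd}.

If $Z_p(f)$ were $p$-automatic, then so would be the sets $\{n:qn+e\in Z_p(f)\}$ for $e=0,1,2$ (see Theorem 6.8.1 in \cite{as}). These are the three sets $Z_p(f_D)$, and by Proposition \ref{fd} at least one of them is not $p$-automatic.

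Finally, $|\alpha|,|\beta|<8$ gives $|t_D(n)|\leq2\cdot9^n$, and $w_{A_D}(n)\leq n!$. For large $n$ we therefore have $|f_D(n)|\leq n!^5\leq(qn)!^{5/q}$, which gives the required bound.
\end{proof}

The first values for $D=13$, where $A_{13}=\{3,4,9,10,12,14,\dotsc\}$, are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
$t_{13}(n)$ & $2$ & $1$ & $3$ & $-3/2$ & $7/4$ & $-15/8$ & $79/40$\\
$w_{A_{13}}(n)$ & $1$ & $0$ & $0$ & $2$ & $6$ & $0$ & $40$\\
$f_{13}(n)$ & $2$ & $0$ & $0$ & $-24$ & $2268$ & $0$ & $5056000$\\
\hline
\end{tabular}
\end{center}

\begin{rem}
For one given prime $p$, there is already a counterexample satisfying a recurrence of order one, namely
\[
f(n)=\prod_{k=1}^{n}\frac{(pk+1)(pk^2+k+1)}{k}.
\]
The product of the factors $(pk+1)/k$ is $p^n\binom{n+1/p}{n}$, so $f(n)$ is integral at all primes other than $p$. By Hensel's lemma, $px^2+x+1$ has a root $\gamma\in\Z_p$, which is irrational because the discriminant is negative. From $pk^2+k+1=(k-\gamma)(1+pk+p\gamma)$ we see that $f(n)$ is $\binom{\gamma-1}{n}$ times a unit of $\Z_p$. So $f(n)\in\Z$, and the indices $n=cp^i$ recover the digits of $\gamma-1$ as in \eqref{digit}.
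\end{rem}

\section{Other congruences}

So far we have applied Proposition \ref{con} only to operators of order one. We now take any order and assume that $\chi_L(0)\neq0$. A period then arises as the order of $X$ in a finite ring, as it does for the complementary Bell numbers in \cite{dlo}, and the zeros can be studied by Skolem's $p$-adic method \cite{skolem}. We use Strassman's theorem: a nonzero power series over $\Q_p$ whose coefficients tend to zero has only finitely many zeros in $\Z_p$ (see Chapter 4 of \cite{local}).

\begin{pro}\label{per}
Let $p$ be odd and let $L$ be admissible with $\chi_L(0)\neq0$. There is an integer $M\geq1$ such that every sequence $u_n$ as in Lemma \ref{adj} has the following properties.\\
$(i)$ For all $n\geq0$ and $h\geq1$, we have $u_{n+Mp^{h-1}}\equiv u_n\bmod p^h$.\\
$(ii)$ For each $b\in\N$, the set $\{n\in\N:u_{b+Mn}=0\}$ is finite or equal to $\N$.
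\end{pro}

\begin{proof}
The ring $\Z_p[X]/J^2$ is finite. Since $g(0)$ is a unit, $X$ is invertible modulo $J$ and hence modulo $J^2$. Let $M$ be its order, so that $X^M=1+E$ with $E\in J^2$. By the binomial theorem and Proposition \ref{con},
\begin{equation}\label{mahler}
u_{b+Mn}=\sum_{m\geq0}c_m\binom nm,\qquad c_m:=\lambda(X^bE^m)\in p^m\Z_p.
\end{equation}
For $n=p^{h-1}$, the term with index $m\geq1$ has valuation at least $m+h-1-v_p(m)\geq h$. This proves $(i)$.

As $p$ is odd, $v_p(m!)\leq m/2$. So all coefficients of the polynomial $c_m\binom xm$ have valuation at least $m/2$. Hence the sum in \eqref{mahler} is the value at $x=n$ of a power series in $x$ whose coefficients tend to zero, and $(ii)$ follows from Strassman's theorem.
\end{proof}

The hypothesis can be tested directly on $L$. Note that in characteristic $p$ the operator $L$ commutes with multiplication by $z^p$. For a constant $c$, write
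\[
L_c:=\sum_{j=0}^{r}a_j(z)(\partial-c)^j.
\]
The solutions of $L_c$ are the products $e^{cz}y$ with $Ly=0$.

\begin{lem}\label{test}
Let $L$ be admissible.\\
$(i)$ We have $\chi_L(0)\neq0$ if and only if $L$ is bijective on $\F_p[z]/(z^p)$.\\
$(ii)$ For $c\in\Z_p$, we have $\chi_{L_c}(T)=\chi_L(T-c)$ in $\F_p[T]$.
\end{lem}

\begin{proof}
We have $\chi_L(0)\neq0$ if and only if $X^pW_L=W_L$, that is, if and only if $L^{*}$ is surjective on $\F_p[X]/(X^p)$. The pairing in \eqref{pair} is given by $\langle X^m,z^n\rangle=n!\,\delta_{mn}$. It therefore induces a perfect pairing between $\F_p[X]/(X^p)$ and $\F_p[z]/(z^p)$, for which $L^{*}$ and $L$ are adjoint. This proves $(i)$.

The substitution $X\mapsto X-c$ carries $L^{*}$ to $L_c^{*}$, and it carries multiplication by $X^p$ to multiplication by $X^p-c$ on $\F_p[X]$. This proves $(ii)$.
\end{proof}

To pass from $\C$ to $\Q_p$, we use the embedding theorem of Lech and Cassels \cite{cassels}. It states that if $K$ is a finitely generated extension of $\Q$ and $S\subset K$ is finite, then for infinitely many primes $p$ there is an embedding $K\to\Q_p$ which sends every nonzero element of $S$ to a unit of $\Z_p$.

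\begin{proof}[Proof of Theorem \ref{sml}]
Let $d=\deg a_0$. Suppose that the SML property fails at $d+1$ distinct points $z_0,\dotsc,z_d$ with $a_r(z_i)\neq0$, and let $y_i$ be a solution for which it fails at $z_i$. Let $S$ consist of the coefficients of the $a_j$ and the numbers
\[
z_i,\qquad z_i-z_k,\qquad a_r(z_i),\qquad y_i^{(j)}(z_i)\quad(j<r).
\]
By the differential equation, all derivatives of $y_i$ at $z_i$ lie in $K=\Q(S)$. Embed $K$ in $\Q_p$ as above, with $p$ odd. The $z_i$ are then distinct modulo $p$, and each translate $\sum_ja_j(z+z_i)\partial^j$ is admissible.

By the hypothesis on degrees, $Lz^m$ has degree exactly $m+d$ modulo $p$ for every $m\geq0$. So
\[
V:=\F_p[z]/L\,\F_p[z]
\]
has dimension $d$, and multiplication by $z^p$ has at most $d$ eigenvalues on $V$. Choose $i$ such that $z_i\bmod p$ is not one of them. Then $(z-z_i)^p=z^p-z_i$ acts surjectively on $V$. This means that $L$ is surjective, and hence bijective, on $\F_p[z]/((z-z_i)^p)$.

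By Lemma \ref{test}$(i)$, Proposition \ref{per} applies to the translate of $L$ by $z_i$. Thus $\{n:y_i^{(n)}(z_i)=0\}$ is the union of a finite set and finitely many arithmetic progressions, contrary to the choice of $y_i$.
\end{proof}

\begin{rem}
The recurrence for the derivatives need not be reversible modulo any prime. For $y''=zy$, the numbers $u_n=y^{(n)}(z_0)$ satisfy
\[
u_{n+2}=z_0u_n+nu_{n-1}.
\]
The last coefficient has a root modulo every $p$, so the criterion of \cite{bby} does not apply to this recurrence. On the other hand, Picard--Fuchs equations have nilpotent $p$-curvature for almost all $p$ \cite{katz}, and at such primes Proposition \ref{per} gives no information.
\end{rem}

\section{Applications}

We record some consequences of Theorem \ref{main} and of the results of Section 3.

\subsection{Transcendence modulo $p$}

By Christol's theorem \cite{ch1}, a power series over $\F_p$ is algebraic over $\F_p(z)$ if and only if, for each $a\in\F_p$, the set of indices at which its coefficient equals $a$ is $p$-automatic. The primes at which a holonomic integer series has a transcendental reduction can be prescribed by arbitrary congruence conditions.

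\begin{cor}\label{trans}
Let $B\subseteq\{2,3,4,\dotsc\}$ be eventually periodic. There is a series $F\in\Z[[z]]$, satisfying a linear differential equation with polynomial coefficients, whose reduction modulo a prime $p$ is transcendental over $\F_p(z)$ if $p\in B$ and is a polynomial if $p\notin B$. In particular, $F$ can be transcendental modulo every prime.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{main}, replace each $f_D(n)$ by $f_D(n)w_B(n)$. If $p\notin B$, then $p\mid w_B(n)$ for all $n\geq p$ by Corollary \ref{perm}$(ii)$. If $p\in B$, then $w_B(n_{c,i})\equiv\pm1\bmod p$, so \eqref{digit} still holds and the zero set modulo $p$ is not $p$-automatic.
\end{proof}

Two familiar sources of holonomic integer sequences are diagonals of rational functions and recurrences \eqref{rec} over $\Z$ with $P_0=1$. In both cases the generating function is algebraic modulo all large primes. This property is preserved by sums, products and termwise products \cite{fu}. So the sequence in Theorem \ref{main} cannot be built from these two sources by these operations. Our series has radius of convergence zero, and it does not contradict Christol's conjecture. For sequences of at most exponential growth, we leave the conjecture of Bell, Burris and Yeats open.

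\subsection{Almost all differential equations}

In Theorem \ref{sml} the equation is fixed and the point varies. We now fix the point $z_0=0$ and vary the equation. No condition on degrees is needed.

\begin{cor}
Let $L$ be an operator \eqref{op} with complex polynomial coefficients and $a_r(0)\neq0$. Then $L_c$ has the SML property at $0$ for all $c\in\C$, apart from at most $r$ exceptions.
\end{cor}

\begin{proof}
Suppose that there are $r+1$ exceptions $c_0,\dotsc,c_r$, and choose an offending solution for each. Apply the embedding theorem, with $p$ odd, to the coefficients of $L$, the $c_i$, their differences, and the initial values of these solutions. By Proposition \ref{per} and Lemma \ref{test}$(ii)$, the polynomial $\chi_L$ vanishes at the $r+1$ distinct residues $-c_i$. This is impossible, as it is monic of degree $r$.
\end{proof}

The next result shows that Rubel's question has a positive answer for a set of equations of density one.

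\begin{cor}
Let $r,H\geq1$ and $e\geq0$ be integers, and put $N=(r+1)(e+1)$. Consider the $(2H+1)^N$ operators $\sum_{j=0}^ra_j(z)\partial^j$ in which each $a_j\in\Z[z]$ has degree at most $e$ and coefficients in $[-H,H]$. All but at most
\[
(r+1)(4H)^{N-1}
\]
of them have the SML property at $0$.
\end{cor}

\begin{proof}
Choose a prime $p$ with $2H<p\leq4H$. The operators in question have distinct reductions modulo $p$, and $\chi_L$ depends only on the reduction. Among the $p^N$ operators of this shape over $\F_p$, exactly $p^{N-1}$ have $a_r(0)=0$. The others are permuted by $L\mapsto L_c$ for each $c\in\F_p$. By Lemma \ref{test}$(ii)$, there are at most $rp^N$ pairs $(L,c)$ with $\chi_{L_c}(0)=0$. Hence at most $rp^{N-1}$ operators have $\chi_L(0)=0$.

For every remaining $L$, Proposition \ref{per} applies, after scaling, to all solutions with rational Taylor coefficients. Any complex solution is a finite sum $\sum\theta_ky_k$, where the $y_k$ are such solutions and the $\theta_k\in\C$ are linearly independent over $\Q$. Its set of vanishing Taylor coefficients is the intersection of those of the $y_k$, and so has the required form.
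\end{proof}

\subsection{Airy and Bessel functions}

For some classical equations, the possible exceptions in Theorem \ref{sml} do not occur.

\begin{cor}
$(i)$ For integers $r,e\geq1$, the operator $\partial^r-z^e$ has the SML property at every $z_0\in\C$. This includes the Airy equation $y''=zy$.\\
$(ii)$ For every $\nu\in\C$, the Bessel operator $z^2\partial^2+z\partial+z^2-\nu^2$ has the SML property at every $z_0\neq0$.
\end{cor}

\begin{proof}
In $(i)$, Theorem \ref{sml} allows at most $e$ exceptional points. If $y(z)$ is a solution and $\zeta^{r+e}=1$, then $y(\zeta z)$ is also a solution. So one nonzero exceptional point would give $r+e$ of them, which is too many. At the origin,
\[
y^{(n+r+e)}(0)=\frac{(n+e)!}{n!}\,y^{(n)}(0),
\]
so the set of vanishing derivatives is periodic.

In $(ii)$, fix a solution at $z_0$. Embed $\nu$, $z_0$ and the initial values in $\Z_p$, with $p$ odd and $z_0$ a unit. In the space $V$ from the proof of Theorem \ref{sml}, we have $z^{m+2}=(\nu^2-m^2)z^m$ for all $m\geq0$. Hence
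\[
z^{m+2p}=z^m\prod_{i=0}^{p-1}\bigl(\nu^2-(m+2i)^2\bigr)=0,
\]
since $m+2i$ runs through all residues modulo $p$. So $0$ is the only eigenvalue of $z^p$ on $V$, and that proof applies to $z_0$.
\end{proof}

\end{document}
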